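# A Pólya urn proof of the collision lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bun and Thaler constructed an explicit dual polynomial showing that approximating the Collision function to error $1-\delta$ requires degree $\Omega((\delta N)^{1/3})$, for every range size $R\ge N$. We give a self-contained proof of this theorem in about a page. As far as low-degree polynomials can see, random one-to-one and two-to-one inputs are two members of a single family of Pólya urns. The dual polynomial is one finite difference along this family. The same formula gives a dual polynomial for Element Distinctness with better parameters than theirs.

## 1. Introduction

### Definitions

Inputs are strings $x\in[R]^N$ with $R\ge N\ge2$. Let $T_k$ be the set of inputs in which every value that occurs does so exactly $k$ times. The Collision function $\mathrm{Col}_{N,R}$ is $1$ on $T_1$, is $-1$ on $T_2$, and is undefined elsewhere. Element Distinctness, $\mathrm{ED}_{N,R}$, is $1$ on $T_1$ and $-1$ elsewhere.

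For $\psi:[R]^N\to\mathbb R$, write $\psi(E)=\sum_{x\in E}\psi(x)$ and $\|\psi\|_1=\sum_x|\psi(x)|$. A *$d$-cylinder* is a set of inputs obtained by fixing the values of $d$ coordinates. For a $\pm1$-valued function $f$ with domain $X\subseteq[R]^N$, put
$$\operatorname{corr}_f(\psi)=\sum_{x\in X}f(x)\psi(x)-\sum_{x\notin X}|\psi(x)|.$$
We call $\psi$ an *$(\varepsilon,d)$-dual polynomial* for $f$ if
$$\psi(E)=0\ \text{ for every $d$-cylinder }E,\qquad\text{and}\qquad \operatorname{corr}_f(\psi)>\varepsilon\|\psi\|_1 .$$

The first condition makes $\psi$ orthogonal to every function of at most $d$ coordinates. When values are written in binary, this includes every parity of at most $d$ bits. So $\psi$ is also an $(\varepsilon,d)$-dual polynomial in the sense of [BT16].

Such a $\psi$ certifies that the $\varepsilon$-approximate degree of $f$ exceeds $d$. Indeed, suppose $p$ has degree at most $d$, is within $\varepsilon$ of $f$ on $X$, and has $|p|\le1+\varepsilon$ everywhere. Then $0=\sum_x\psi(x)p(x)\ge\operatorname{corr}_f(\psi)-\varepsilon\|\psi\|_1>0$, a contradiction.

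### Results

**Theorem 1.** *Let $N$ be even, $R\ge N$ and $0<\delta\le1$. There is an explicit $(1-\delta,d)$-dual polynomial for $\mathrm{Col}_{N,R}$ with $d=\lfloor\frac12(\delta N)^{1/3}\rfloor$.*

This is the main theorem of Bun and Thaler [BT16, Theorem 13], with an explicit constant and without their assumption that $4\mid N$.

**Theorem 2.** *Let $R\ge N\ge 2$ and $0<\delta\le1$. There is an explicit $(1-\delta,d)$-dual polynomial for $\mathrm{ED}_{N,R}$ with $d=\lfloor\frac14(\delta N^2)^{1/3}\rfloor$.*

The construction in [BT16, Corollary 17] reaches $d=\Omega((\delta N^2/\log(1/\delta))^{1/3})$. It uses a reduction from Collision that needs a range of size about $N^2/\log(1/\delta)$. Theorem 2 removes both the logarithm and this restriction.

### Previous proofs

Aaronson [Aar02] proved the first polynomial lower bound for Collision. Shi improved it to $\Omega(N^{1/3})$ [AS04], matching the algorithm of [BHT97]. Kutin [Kut05] and Ambainis [Amb05] extended the bound to all $R\ge N$. The following are the simplest earlier proofs I know.

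* **Kutin** symmetrizes over inputs that are $a$-to-one on $m$ points and $b$-to-one on the rest. He shows that this gives a polynomial in $(m,a,b)$, which is known to be bounded only when $a\mid m$ and $b\mid N-m$. A case analysis and Paturi's approximation theorem finish the proof. It gives no dual polynomial.

* **Bun and Thaler** import Kutin's symmetrization lemma and build two univariate duals, one of OR type and one of Majority type. Copies of the second repair the divisibility failures of the first. Two such repaired objects are then combined so that they cancel on an intermediate set of inputs.

* **Zhandry** [Zha15] bounds the advantage of a $q$-query algorithm for Set Equality by $O(q^3/N)$. The argument is stated for quantum algorithms, but it adapts to bounded polynomials and to Collision. It is a hybrid argument: two permutations are replaced by random functions, and then their range size $r$ is sent to infinity. Each step invokes a separately proved theorem [Zha12, Theorem 7.3], which rests on an interpolation estimate for polynomials bounded only at the points $1/r$. No dual polynomial is given.

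There are also lower bounds by the adversary method [BR13] and by compressed oracles [Zha19], and a recent elementary argument for Element Distinctness [AKV26]. These concern quantum query complexity and do not bound approximate degree.

### What is new

The contribution is the proof, and specifically the choice of input distributions. We use one family with one *real* parameter $s$. It contains the one-to-one inputs at $s=0$, the two-to-one inputs at $s=1$, and a probability distribution for every $s\ge2$. Its marginals are read off from the chain rule.

Interpolation nodes can therefore be placed anywhere in $[2,\infty)$, and a single interpolation compares the two cases directly. There is no divisibility condition to repair, no rounding of nodes, no hybrid argument, no case analysis and no imported theorem.

The urn itself is classical [EP23]. The nodes $\{0,1,c,4c,9c,\dots\}$ come from Špalek's dual polynomial for OR [Špa08], as refined in [BT15]. To my knowledge, the urn has not been used for this problem before.

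## 2. Proof of Theorem 1

If $d=0$, the difference of the uniform distributions on $T_1$ and $T_2$ works. So assume $d\ge1$, and put
$$c=N/d^3\ \ge\ 8/\delta\ \ge\ 8 .$$

### Step 1: the urn

Choose a uniformly random set $A\subseteq[R]$ of $N/2$ colours, and give each colour weight $2$. Draw $x_1,\dots,x_N$ in turn, choosing each colour with probability proportional to its current weight. After each draw, **add $s-2$ to the weight of the colour drawn**.

For every real $s\ge2$ this defines a distribution $\mu_s$ on $[R]^N$. It also does so for $s=1$, where we are drawing without replacement from two balls of each colour. Thus $\mu_1$ is supported on $T_2$.

For $y\in[R]^k$, let $n_i$ be the number of occurrences of $y_{i+1}$ among $y_1,\dots,y_i$. By the chain rule,
$$\mu_s(x_1=y_1,\dots,x_k=y_k)=\Pr[y_1,\dots,y_k\in A]\cdot\prod_{i=0}^{k-1}\frac{2+n_i(s-2)}{N+i(s-2)}.\tag{1}$$

At $s=0$, each draw removes its colour, so the urn produces $N/2$ uniformly random distinct values and is then empty. We **define** $\mu_0$ to be the uniform distribution on $T_1$. Its first $N/2$ coordinates are also uniformly random distinct values. Hence (1) holds at $s=0$ for all $k\le N/2$, and in particular for $k=d$.

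The right side of (1) does not depend on the order of $y$, because a colour occurring $m$ times contributes the factors with $n_i=0,\dots,m-1$. So each $\mu_s$ is invariant under permuting coordinates, as $\mu_0$ clearly is too. Therefore (1) with $k=d$ gives the probability of every $d$-cylinder. Its denominator is a constant multiple of
$$D(s)=\prod_{i=0}^{d-1}\Bigl(1+\frac{is}{N-2i}\Bigr).$$
We record two properties.

> **(A)** For each $d$-cylinder $E$, the function $s\mapsto D(s)\mu_s(E)$ on $\{0,1\}\cup[2,\infty)$ is a polynomial of degree at most $d$.
>
> **(B)** $D$ is a polynomial of degree at most $d$, and $1\le D(s)\le e^{s/(2cd)}$ for all $s\ge0$.

Property (A) is immediate from (1). Property (B) follows from $1+z\le e^z$ and
$$\sum_{i=0}^{d-1}\frac{i}{N-2i}\le\frac{d(d-1)}{2(N-2d)}\le\frac{d^2}{2N}=\frac1{2cd}.$$
The second inequality here is equivalent to $2d^2\le N$, which holds since $8d^3\le N$.

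### Step 2: one finite difference

Let $b_j=\binom{2d}{d+j}\big/\binom{2d}{d}$. The dual polynomial is
$$\boxed{\ \psi=\sum_{j=-d}^{d}(-1)^j\,b_j\,D(cj^2)\,\frac{\mu_{cj^2}-\mu_1}{1-cj^2}\ }\tag{2}$$

**Lemma 3.** *Let $d\ge1$ and $c\ge8$, and suppose that probability distributions $\mu_s$ and a polynomial $D$ satisfy (A) and (B). Then $\psi(E)=0$ for every $d$-cylinder $E$, and $\|\psi-(\mu_0-\mu_1)\|_1<8/c$.*

*Proof.* Fix $E$. The polynomial $D(s)\bigl(\mu_s(E)-\mu_1(E)\bigr)$ has degree at most $d$ and vanishes at $s=1$. So it equals $(1-s)G(s)$ for a polynomial $G$ of degree less than $d$, and
$$\binom{2d}{d}\psi(E)=\sum_{j=-d}^d(-1)^j\binom{2d}{d+j}G(cj^2).$$
Up to sign, this is the $2d$-th finite difference of $j\mapsto G(cj^2)$, a polynomial of degree less than $2d$. Hence it is zero.

The term $j=0$ of (2) is $\mu_0-\mu_1$, since $D(0)=1$. For $1\le j\le d$,
$$b_{-j}=b_j=\prod_{i=1}^{j}\Bigl(1-\frac{j}{d+i}\Bigr)\le e^{-j^2/(2d)},\qquad\text{while}\qquad D(cj^2)\le e^{j^2/(2d)}.$$
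So $0<b_jD(cj^2)\le1$. Two probability distributions are at $\ell_1$ distance at most $2$. The terms with $j\neq0$ therefore have total norm at most
$$2\sum_{j\ge1}\frac{2}{cj^2-1}\le\frac4{c-1}\cdot\frac{\pi^2}6<\frac7{c-1}\le\frac8c.\qquad\square$$

### Step 3: the correlation

Let $f=\mathrm{Col}_{N,R}$ and $\sigma=\mu_0-\mu_1$. Since $\mu_0$ is supported on $T_1$ and $\mu_1$ on $T_2$, we have $\operatorname{corr}_f(\sigma)=\|\sigma\|_1=L$ with $L=2$. By Lemma 3, $\|\psi-\sigma\|_1<8/c\le\delta L/2$.

Replacing $\sigma$ by $\psi$ changes each of $\operatorname{corr}_f$ and $\|\cdot\|_1$ by at most $\|\psi-\sigma\|_1$. Hence
$$\operatorname{corr}_f(\psi)>\Bigl(1-\frac\delta2\Bigr)L\ge(1-\delta)\Bigl(1+\frac\delta2\Bigr)L\ge(1-\delta)\|\psi\|_1.\tag{3}$$
By Lemma 3, $\psi$ also sums to zero on every $d$-cylinder. This proves Theorem 1. $\blacksquare$

## 3. Proof of Theorem 2

We keep formula (2) and switch to Hoppe's urn [Hop84], also known as the Chinese restaurant process.

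For $s\ge0$ put $u=s/\binom N2$. Given $x_1,\dots,x_i$, where $0\le i<N$, let $x_{i+1}$ copy each of the $i$ earlier coordinates with probability $u/(1+iu)$. With the remaining probability $1/(1+iu)$, let it be a uniformly random unused value. Such a value exists because $R\ge N$. Call the resulting distribution $\mu_s$. Then $\mu_0$ is uniform on $T_1$.

Suppose $y\in[R]^k$ has $\ell$ distinct values, with multiplicities $m_1,\dots,m_\ell$. By the chain rule,
$$\mu_s(x_1=y_1,\dots,x_k=y_k)=\frac{\prod_{v=1}^{\ell}(m_v-1)!}{R(R-1)\cdots(R-\ell+1)}\cdot\frac{u^{k-\ell}}{\prod_{i=0}^{k-1}(1+iu)},\tag{4}$$
where $0^0=1$. This does not depend on the order of $y$, so $\mu_s$ is again invariant under permuting coordinates.

Let $f=\mathrm{ED}_{N,R}$ and $\sigma=\mu_0-\mu_1$. By (4), on $T_1$ we have $\mu_1=q\mu_0$, where
$$\frac1q=\prod_{i=0}^{N-1}\Bigl(1+\frac{i}{\binom N2}\Bigr)\ge1+\sum_{i=0}^{N-1}\frac{i}{\binom N2}=2 .$$
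So $\sigma\ge0$ on $T_1$ and $\sigma\le0$ elsewhere. It follows that $\operatorname{corr}_f(\sigma)=\|\sigma\|_1=L$ with $L=2(1-q)\ge1$. If $d=0$, then $\sigma$ is the required dual polynomial.

Otherwise put
$$c=\frac{N^2}{2d^3}\ge\frac{32}{\delta},\qquad D(s)=\prod_{i=0}^{d-1}\Bigl(1+\frac{is}{\binom N2}\Bigr).$$
Property (A) follows from (4) with $k=d$. Property (B) holds because $d\le N$ gives
$$\sum_{i=0}^{d-1}\frac{i}{\binom N2}=\frac{d(d-1)}{N(N-1)}\le\frac{d^2}{N^2}=\frac1{2cd}.$$
By Lemma 3, the function $\psi$ of (2) sums to zero on every $d$-cylinder, and $\|\psi-\sigma\|_1<8/c\le\delta L/2$. So (3) applies unchanged. $\blacksquare$

## 4. Remarks

**The primal form.** Let $8d^3\le N$, and let $p$ have degree at most $d$ with $|p|\le1$ on all inputs. Pairing $p$ with the $\psi$ of Section 2 gives
$$\bigl|\mathbb E_{\mu_0}p-\mathbb E_{\mu_1}p\bigr|\le 8d^3/N .$$
So Steps 1 and 2 alone prove the Aaronson–Shi bound, including the small-range case.

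**Where the cube comes from.** At the node $s=cj^2$, the urn's denominator is at most $\exp(cj^2d^2/(2N))$, while the binomial weight is at most $\exp(-j^2/(2d))$. These bounds cancel exactly when $c=N/d^3$. The analysis of the OR dual in [BT16] uses only $b_j\le1$. Here the Gaussian decay of $b_j$ is what pays for the denominator.

**Relation to $g$-to-one inputs.** Take an integer $g\ge2$ and set $s=2-2/g$. The urn of Section 2 then draws without replacement from $g$ balls of each colour. Its output is the first $N$ values of a random $g$-to-one function on $gN/2$ points, the kind of truncated input introduced by Aaronson [Aar02]. All these inputs lie in the short interval $1\le s<2$. Our nodes $s=c,4c,9c,\dots$ correspond to *negative* $g$, where the family exists with no integrality constraint.
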